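# Point identification of peer effects for binary outcomes with multiple equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract**

I determine when binary logit games of incomplete information are point identified, with no bound on peer effects and no model of equilibrium selection. Each player needs one continuous payoff shifter, whose support may be arbitrarily small. Groups may differ in an unobserved payoff type and in the equilibrium they play, with probabilities that depend arbitrarily on the covariates. Consider a strongly connected network of $n$ players with a nonsingular interaction matrix. A model that allows $K$ combinations of type and equilibrium at each covariate value is identified, for every such covariate distribution, if and only if $K\le 2^{n-1}$. I also find the exact threshold for singular networks, remove the threshold under one exclusion restriction, and construct an estimator that converges at the parametric rate. The results rest on the algebraic independence of distinct equilibria, which I derive from the Ax–Schanuel theorem.

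***JEL Classification***: C31, C57, C72, D85

## 1 Introduction

Since Brock and Durlauf (2001), a central reason to study social interactions has been that strong peer effects can sustain different behaviors in otherwise identical groups. Econometric work on networks usually assumes this possibility away. Lee, Li and Lin (2014), Xu (2018) and Lambotte (2025) bound the peer effects so that the best response is a contraction, and their identification arguments rely on the resulting unique equilibrium. The bound is only sufficient for uniqueness, but it restricts the very parameter being estimated. Lambotte's logit model, for instance, requires $|\beta^h|+\frac32|\beta^l-\beta^h|<4$, and his estimates for smoking give $5.43$.

Consider two classrooms with the same observed characteristics, where smoking is common in one and rare in the other. They may be playing different equilibria of one game. They may instead differ in an unobserved factor, a correlated effect in the sense of Manski (1993). A temporary campaign can have a lasting effect in the first case, so the distinction matters for policy. Yet the researcher only observes a mixture over both sources of variation, with unknown weights that may vary with the covariates.

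The main contribution of this paper is an exact threshold for identification from such a mixture. Call a combination of an unobserved payoff type and an equilibrium a *latent state*. For a strongly connected network with interaction matrix $G$, let

$$N(G)=\#\{G'y:\ y\in\{0,1\}^n\},$$

which equals $2^n$ when $G$ is nonsingular. If at most $N(G)/2$ latent states occur at each covariate value, the peer effects are point identified. This requires no rank condition on equilibrium probabilities, no large support and no genericity of the parameters. With one more latent state, identification can fail in every such network. The positive result holds for arbitrary binary logit games with strongly connected interactions, including entry games and quantal response equilibria (McKelvey and Palfrey, 1995).

I also give two conditions under which the researcher need not limit the number of equilibria played. The first is that the mixing weights do not vary locally with one player's shifter. The second is that the interaction matrix is nonsingular and most players have sufficiently many friends, in which case selection is entirely unrestricted. Finally, I construct an asymptotically normal estimator that does not estimate the selection rule.

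This paper relates to three strands of the literature. The first leaves selection unrestricted. Beresteanu, Molchanov and Molinari (2011) characterize the identified set, de Paula and Tang (2012) identify the signs of interaction effects, and Tamer (2003) obtains point identification under complete information from covariates with large support. I show when the identified set is a point under incomplete information and small support. Sweeting (2009) observed earlier that multiplicity can help identification.

The second and closest strand treats the data as a finite mixture (Xiao, 2018; Aguirregabiria and Mira, 2019). The sequential argument of Aguirregabiria and Mira first decomposes the mixture at each covariate value. With binary actions, it needs at least three players, at most $2^{\lfloor (n-1)/2\rfloor}$ components, and linear independence of unobserved choice probabilities. Their payoffs are nonparametric in the covariates, whereas mine are linear in the shifters and my shocks are logistic. Generic identifiability results for mixtures of product distributions (Allman, Matias and Rhodes, 2009; Bocci, Chiantini and Ottaviani, 2014) cannot go beyond $2^n/(n+1)$ components, by a parameter count. They also do not apply directly, because the equilibria of a given game trace out a null set of mixtures. I prove that this null set is in general position, and reach $2^{n-1}$ components.

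The third strand studies correlated effects. Brock and Durlauf (2007) and Volpe (2026) give partial identification results, and Lin, Shi and Zheng (2026) estimate fixed effects as group size grows. My counterexample shows that, with bounded groups and unrestricted fixed effects, the strength of conformity can be unidentified even when the equilibrium is unique.

Section 2 presents the game. Section 3 establishes the algebraic independence of equilibria and bounds their number. Section 4 covers identification and estimation, and Section 5 applies the results to specific networks. The propositions are proved in the Appendix.

## 2 Microfoundations

### 2.1 Network Game with Incomplete Information

**Outcome and Network.** Each of $n\ge2$ players chooses $y_i\in\{0,1\}$. Player $i$ has $d_i\ge1$ friends, and links may be directed. The matrix $G$ has entries $g_{ij}=1/d_i$ if $j$ is a friend of $i$ and zero otherwise, with $g_{ii}=0$. Bars denote averages over friends, so $\bar y_i=\sum_jg_{ij}y_j$.

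**Preferences.** Player $i$'s gain from choosing 1 rather than 0 is

$$b_i'\xi+u_i(y_{-i})-\eta_i .$$

The vector $\xi\in\mathbb R^n$ contains one publicly observed shifter per player, and $u_i$ is an arbitrary function of the others' actions. Let $B$ be the matrix with rows $b_i'$. I call $\omega=(B,u)$ a *game*. The next two assumptions are maintained for all games.

**Assumption 1.** *The $\eta_i$ are private, i.i.d. standard logistic, and independent of all public information.*

**Assumption 2.** *For every $i$, $b_{ii}>\sum_{j\ne i}|b_{ij}|$.*

Assumption 2 says that a player responds mainly to her own shifter, in a known direction. It makes $B$ invertible, and it holds whenever each shifter raises only its owner's gain.

**Conformity Model.** My leading case is the model of Lambotte (2025), in which a player pays $\frac12\beta^h(1-\bar y_i)^2$ when she chooses 1 and $\frac12\beta^l\bar y_i^2$ when she chooses 0. Let $X$ collect the covariates other than $\xi$, let $Z=[X,GX]$ have rows $z_i'$, and let $a$ be a group-level effect. With $\Delta\beta=\beta^l-\beta^h$,

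$$B=\lambda_1I+\lambda_2G,\qquad u_i(y)=a+z_i'\gamma+\beta^h\left(\bar y_i-\tfrac12\right)+\tfrac12\Delta\beta\,\bar y_i^2. \tag{1}$$

The parameter is $\theta=(\lambda_1,\lambda_2,\gamma,\beta^h,\beta^l)$, and Assumption 2 reads $\lambda_1>|\lambda_2|$. Setting $\Delta\beta=0$ gives the homogeneous model of Lee, Li and Lin (2014).

### 2.2 Best-Response Function

**Equilibrium.** Let $u_i(p)$ be the expectation of $u_i(y_{-i})$ when the $y_j$ are independent with means $p_j$. This polynomial is affine in each coordinate and does not involve $p_i$. Let $\Lambda(s)=1/(1+e^{-s})$ act coordinatewise. A Bayesian Nash equilibrium is a vector of log-odds $v$ such that

$$v=B\xi+u(p),\qquad p=\Lambda(v). \tag{2}$$

It generates the outcome distribution $P(v)\in\mathbb R^{2^n}$, with $P(v)_y=\prod_ip_i^{y_i}(1-p_i)^{1-y_i}$.

**Connected Games.** Draw an arrow from $i$ to $j$ when $u_i$ depends on $p_j$. The game is *connected* if this directed graph is strongly connected.

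**Effective Number of Outcomes.** Define

$$L(u)=\{c\in\mathbb Q^n:\ c'u(p)\text{ is constant in }p\}^\perp\subset\mathbb R^n .$$

This subspace contains every $u(p)-u(0)$. Call two profiles $y,\tilde y$ equivalent if $y-\tilde y\perp L(u)$, and let $N(u)$ be the number of classes. Within a class, relative probabilities are the same in all equilibria, so only the $N(u)$ classes are informative about equilibrium play. If $L(u)=\mathbb R^n$, then $N(u)=2^n$.

**Lemma 1.** *Let $G$ be strongly connected and $\beta^h+\beta^l\neq0$. Then the game (1) is connected, and $L(u)$ contains the range of $G$, with equality if $\Delta\beta=0$. Hence $\mathbf 1\in L(u)$ and $N(u)\ge N(G)$, with equality if $\Delta\beta=0$.*

*Proof.* Up to a constant,

$$u_i(p)=\sum_j\left(\beta^hg_{ij}+\tfrac12\Delta\beta g_{ij}^2\right)p_j+\Delta\beta\sum_{j<k}g_{ij}g_{ik}p_jp_k. \tag{3}$$

This depends on every friend of $i$, so the game is connected. Suppose $c'u$ is constant. Summing the coefficients of $p_jp_k$ over $k\ne j$ gives $\Delta\beta\sum_ic_i(g_{ij}-g_{ij}^2)=0$. Adding half of this to the coefficient of $p_j$ gives $\frac12(\beta^h+\beta^l)\sum_ic_ig_{ij}=0$, so $c'G=0$. The converse is immediate when $\Delta\beta=0$. Finally, $G$ is rational and $G\mathbf 1=\mathbf 1$. ∎

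If $G$ is not strongly connected, the results below apply to any strongly connected subgroup with no friends outside it, because its members play a game of their own. Such a subgroup always exists when everyone has a friend.

## 3 Equilibrium Properties

### 3.1 Existence and Regularity

An equilibrium exists by Brouwer's theorem. Equilibria at $\xi$ are the preimages of $\xi$ under the proper analytic map $v\mapsto B^{-1}(v-u(\Lambda(v)))$. By Sard's theorem, the regular values of this map form an open set of full measure. Near a regular value, the equilibria are given by finitely many analytic functions of $\xi$.

A *branch* on a connected open set $O$ is a pair $(\omega,v(\cdot))$, where $v(\cdot)$ is analytic and solves (2) for $\omega$ throughout $O$.

### 3.2 Algebraic Independence of Equilibria

Different branches all depend on the same $n$ shifters, so they are tightly related. The next result shows that polynomials cannot detect this relation.

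**Proposition 1.** *Let $(\omega^e,v^e)$, $e=1,\dots,K$, be branches on $O$, and let $p^e=\Lambda(v^e)$. Let $E$ be a set of indices such that, for each $e\in E$, the game $\omega^e$ is connected and branch $e$ differs from every other branch in the list. Suppose a polynomial $\Phi$ satisfies*

$$\Phi(\xi,p^1(\xi),\dots,p^K(\xi))=0$$

*on a set of positive measure. Then, for every $\xi\in O$,*

$$\Phi\big(\xi,\Lambda(v^1(\xi)+w^1),\dots,\Lambda(v^K(\xi)+w^K)\big)=0$$

*whenever $w^e\in L(u^e)$ for $e\in E$ and $w^e=0$ for $e\notin E$.*

*In particular, if the branches are distinct, their games are connected and every $L(u^e)=\mathbb R^n$, then the $n+nK$ functions $\xi_i$ and $p_i^e$ are algebraically independent.*

The proof, in Appendix A, has two parts. In a logit game, the log-odds are polynomial in $(\xi,p)$, while the odds are rational in $p$. Ax's (1971) theorem then implies that every polynomial relation comes from rational linear relations among the log-odds. The second part classifies these linear relations by examining complex poles. A pole shared by two branches spreads from a player to her friends, and eventually forces the two branches to coincide.

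The first part is a standard way of using Ax's theorem (see Kirby, 2009). Poles have been used to identify neural networks by Fefferman (1994). I am not aware of an earlier application of either tool to equilibrium selection.

**Corollary 1.** *If $\omega^1$ is connected, branch 1 differs from branches $2,\dots,K$, and $K\le N(u^1)$, then for almost every $\xi\in O$,*

$$P(v^1(\xi))\notin\operatorname{span}\{P(v^2(\xi)),\dots,P(v^K(\xi))\}.$$

### 3.3 Number of Equilibria

Let $\delta(G)=\frac1n\sum_i1/d_i$, which is small when most players have many friends.

**Proposition 2.** *Fix $\ell>0$, $\varepsilon>0$ and a compact set $\Theta$ of parameters with $\lambda_1>|\lambda_2|$. There is $\delta_0>0$ with the following property. If $\delta(G)\le\delta_0$, then for every $\theta\in\Theta$, $a$ and $X$, the number of equilibria of (1), averaged over any cube of shifters with side $\ell$, is at most $e^{\varepsilon n}$.*

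The count includes unstable equilibria, and $\Theta$ may contain arbitrarily strong conformity or anticonformity. The proof is in Appendix B.

## 4 Econometric Model

### 4.1 Latent States

The researcher observes many independent groups of bounded size, and so learns the distribution of $y$ given the covariates. I condition on $G$ throughout, and on $X$ until Assumption 3.

A *latent state* at $\xi$ is a pair $(\omega,v)$ of a game and one of its equilibria. The players know the state, but the researcher does not.

**Definition 1.** *A structure $S$ consists of a finite set of games and, for almost every $\xi$, a probability distribution $\pi_S(\cdot\mid\xi)$ over their latent states, measurable in $\xi$. It generates*

$$P_S(\xi)=\sum_{(\omega,v)}\pi_S(\omega,v\mid\xi)P(v).$$

*The number of states with positive probability is $K_S(\xi)$. The structure* excludes $\xi_1$ *if almost every $\xi$ has a neighborhood on which the probability of each branch does not depend on $\xi_1$.*

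The games themselves do not vary with $\xi$, but their probabilities may, even discontinuously. Different games in one structure may have different intercepts, slopes, peer effects and networks.

### 4.2 Identification

The following proposition is the main result. It is proved in Appendix C.

**Proposition 3.** *Suppose $P_S=P_{S'}$ almost everywhere on a measurable set $\Xi\subset\mathbb R^n$. For almost every $\xi\in\Xi$, every latent state $(\omega,v)$ whose game $\omega=(B,u)$ is connected satisfies*

$$\pi_S(\omega,v\mid\xi)=\pi_{S'}(\omega,v\mid\xi),$$

*provided that either*

*(i) $K_S(\xi)+K_{S'}(\xi)\le N(u)$; or*

*(ii) $\Xi$ is open and both structures exclude $\xi_1$.*

The conclusion concerns the game as well as the equilibrium. The data therefore reveal $B$, the whole function $u$ and the network it encodes. They also reveal whether two components of the mixture are two equilibria of one game or belong to different games. The competing structure need not have connected games, so it may attribute all correlation in behavior to correlated effects.

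The bound in (i) cannot be improved.

**Proposition 4.** *Let $(B,u)$ be connected, with $\mathbf 1\in L(u)$, and write $N=N(u)$. Every open set of shifters contains a ball $O$ for which there are numbers $a_0<\dots<a_N$ with the following property. Let $(B,\tilde u)$ be any game sufficiently close to $(B,u)$ such that $\tilde u-u$ takes values in $L(u)$. Then some structure on the games $(B,u+a_k\mathbf 1)$, $k$ even, and some structure on the games $(B,\tilde u+a_k\mathbf 1)$, $k$ odd, generate the same distribution on $O$. Each uses at most $\lfloor N/2\rfloor+1$ states.*

The proof is in Appendix D. I now specialize both propositions to the conformity model.

**Assumption 3.** *(i) $G$ is strongly connected, and some player has at least two friends. (ii) Given $X$, the vector $\xi$ has a density that is positive on a cube of side $\ell>0$, and $a$ takes finitely many values. (iii) The true parameters satisfy $\beta^h+\beta^l\ne0$.*

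**Corollary 2.** *Under Assumption 3, $(\beta^h,\beta^l,\lambda_1,\lambda_2)$ is identified in each of the following models.*

*(i) At most $K\le N(G)/2$ pairs $(a,v)$ have positive probability at each covariate value.*

*(ii) The distribution of $(a,v)$ excludes $\xi_1$.*

*(iii) Equilibrium selection is unrestricted, $G$ is nonsingular, $\theta$ lies in a compact set $\Theta$, $a$ takes at most $2^{n/2}$ values given $X$, and $\delta(G)$ is below a constant that depends only on $(\Theta,\ell)$.*

*In each case $\gamma$ is also identified if no $h\neq0$ makes $Zh$ almost surely proportional to $\mathbf 1$. In case (i), so is the distribution of $(a,v)$ given the covariates.*

*For every $K>N(G)/2$, there are parameters and covariate distributions satisfying Assumption 3 under which $(\beta^h,\beta^l)$ is not identified in model (i). If $G$ is nonsingular, this happens at every parameter value allowed by Assumption 3.*

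Identification of the conformity parameters does not need the intransitive triads used by Lambotte (2025), so it holds in complete groups. Part (ii) covers, for example, uniform selection among all equilibria when there are no correlated effects.

The negative part applies to weak peer effects as well. Unrestricted network fixed effects include the finite mixtures of Proposition 4. With such effects and a fixed group size, no estimator of the conformity parameters is consistent for all covariate distributions satisfying Assumption 3.

### 4.3 Estimation

I now take $a$ to be a constant, included in $\theta$, and leave selection unrestricted. Write $\chi=(\xi,X)$ and $\bar Z=[\mathbf 1,\xi,G\xi,Z]$. Let $k(\theta,\chi)$ be the number of equilibria and $H(\theta,\chi)$ the matrix whose columns are their outcome distributions. With $\Gamma(p)=\Lambda(B\xi+u(p))$, define

$$\rho(\theta,\chi)=\min_{p\in[0,1]^n}\left\{\|p-\Gamma(p)\|^2+\det(I-\nabla\Gamma(p))^2\right\},$$

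which is positive exactly when all equilibria are regular. Set

$$W(\theta,\chi)=\rho\cdot\left[\det(H'H)\,I-H\operatorname{adj}(H'H)H'\right]$$

if $\rho>0$ and $k\le2^{n-1}$, and $W=0$ otherwise.

Then $WH=0$. When $W\ne0$, it is a positive multiple of the projection on the orthogonal complement of the columns of $H$. Let $e_y\in\mathbb R^{2^n}$ indicate the observed profile. Whatever the selection rule,

$$\mathbb E[W(\theta_0,\chi)e_y\mid\chi]=0 .$$

Removing a mixing distribution by projection is the functional differencing idea of Bonhomme (2012). The new points are that these restrictions identify $\theta_0$ globally and to first order. In the spirit of Bierens (1982) and Domínguez and Lobato (2004), I use all of them by setting

$$\hat\theta\in\arg\min_{\theta\in\Theta}\ \frac1{M^2}\sum_{m,m'=1}^Me^{-\|\chi_m-\chi_{m'}\|^2}\,e_{y_m}'W(\theta,\chi_m)W(\theta,\chi_{m'})e_{y_{m'}} .$$

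**Assumption 4.**

*(i) The $M$ groups are i.i.d. and share a nonsingular $G$ satisfying Assumption 3(i). The covariates are bounded, and $\xi$ has a density given $X$.*

*(ii) $\Theta$ is compact and convex, $\theta_0$ is interior, and $\lambda_1>|\lambda_2|$ and $\beta^h+\beta^l\ne0$ on $\Theta$.*

*(iii) For every $\theta\in\Theta$, the matrix $\mathbb E\big[\bar Z'\bar Z\,1\{\max(k(\theta,\chi),k(\theta_0,\chi))\le2^{n-1}\}\big]$ is nonsingular.*

*(iv) The matrix $\mathbb E\big[\bar Z'\bar Z\,1\{k(\theta_0,\chi)\le2^{n-3}\}\big]$ is nonsingular.*

Parts (iii) and (iv) limit the number of equilibria only on a set of covariates with positive probability. Under the conditions of Corollary 2(iii), both reduce to the nonsingularity of $\mathbb E[\bar Z'\bar Z]$.

**Proposition 5.** *Under Assumption 4(i)–(iii), $\hat\theta$ is consistent as $M\to\infty$. If (iv) also holds, $\sqrt M(\hat\theta-\theta_0)$ converges to a centered normal distribution.*

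Appendix E gives the proof and the asymptotic variance.

## 5 Application to Specific Networks

**Complete Groups.** Here $G$ is nonsingular. Table 1 compares the exact threshold with the bounds discussed in the Introduction. For pairs, Proposition 3 identifies the game, which involves the conformity parameters only through their sum once $a$ is free.

| Group size $n$ | 2 | 3 | 5 | 10 | 20 |
|---|---|---|---|---|---|
| Sequential approach, with rank conditions | not covered | 2 | 4 | 16 | 512 |
| Parameter count for unrestricted mixtures | 1 | 2 | 5 | 93 | 49,932 |
| Exact threshold, $2^{n-1}$ | 2 | 4 | 16 | 512 | 524,288 |

*Table 1: Largest number of latent states.*

**Stars.** With $m$ leaves, $G'y$ records the center's action and the number of leaves choosing 1. The threshold is therefore $m+1$.

**Extremal Equilibria.** A strongly connected $G$ has rank at least two, so $N(G)\ge4$. Suppose there are no correlated effects and groups play either the highest or the lowest equilibrium, with unknown probabilities. Then peer effects are identified in every network satisfying Assumption 3.

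**Failure from Multiplicity Alone.** Take four mutual friends with $\beta^h=\beta^l=-3/\varepsilon$, no other covariates and $a=0$. At $\xi=0$, equation (2) reads

$$\varepsilon v_i=\tfrac32-\sum_{j\ne i}p_j .$$

The limiting game as $\varepsilon\to0$ has as equilibria the twelve permutations of $(1,\frac12,\frac12,0)$ and the four permutations of $(1,\frac14,\frac14,\frac14)$. In each of them, the nonmixing players have strict preferences. The Jacobian of the mixing players' indifference conditions is $\mathbf 1\mathbf 1'-I$, which is nonsingular. By the implicit function theorem, all sixteen persist as regular equilibria for small $\varepsilon$.

By Corollary 1, their outcome distributions form a basis of $\mathbb R^{16}$ at almost every nearby $\xi$. Suppose each is played with probability $1/16$ on a small ball around such a point. Then every nearby $\theta$ reproduces the data with slightly different weights. Some limit on selection is thus needed even without correlated effects.

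## 6 Conclusion

Binary logit games can be point identified without a unique equilibrium. In a strongly connected network, local variation in one shifter per player separates peer effects, correlated effects and equilibrium selection, up to an exact threshold of $N(G)/2$ latent states. Beyond that threshold, identification can fail, and one exclusion restriction restores it.

The proofs use logistic shocks, binary actions and many independent groups. Other shock distributions, larger action sets and a single large network are not covered. The estimator requires computing all equilibria and excludes correlated effects. I also do not know whether the constant $2^{n-3}$ in Assumption 4(iv) can be raised to $2^{n-1}$.

# Appendix

## A Proof of Proposition 1 and Corollary 1

I use the following result.

**Theorem (Ax, 1971, Theorem 3).** *Let $F$ be a field of characteristic zero with derivations $\partial_1,\dots,\partial_n$ and field of constants $C$. Let $f_1,\dots,f_m$ and $g_1,\dots,g_m$ be nonzero elements of $F$ with $\partial_ig_j=g_j\,\partial_if_j$ for all $i,j$. If no nontrivial rational combination of the $f_j$ lies in $C$, then*

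$$\operatorname{tr.deg}_CC(f,g)\ge m+\operatorname{rank}(\partial_if_j).$$

I apply it to the fraction field of the complex-valued real-analytic functions on $O$, whose constants are $\mathbb C$. Recall that an analytic function on $O$ that vanishes on a set of positive measure vanishes identically.

Stack the branches into $v=(v^1,\dots,v^K)$, and let $z=e^v$ coordinatewise, so that $p=z/(1+z)$. Define

$$R=\{c\in\mathbb Q^{nK}:\ c'v(\xi)\text{ is constant on }O\},\qquad m=nK-\dim R,$$

and let $R^\perp$ be the orthogonal complement of $R$ in $\mathbb R^{nK}$.

**Step 1: polynomial relations extend along $R^\perp$.** I claim that if a polynomial $\Phi(\xi,p(\xi))$ vanishes on $O$, then

$$\Phi(x,\Lambda(v(\xi)+w))=0\quad\text{for all }\xi\in O,\ x\in\mathbb R^n,\ w\in R^\perp. \tag{A.1}$$

Choose $m$ coordinates of $v$ that are linearly independent over $\mathbb Q$ modulo constants. The other coordinates are affine functions of these. By (2), $\xi$ is a smooth function of $v^1$, so the Jacobian of the chosen coordinates has rank $n$. By (2) again, every coordinate of $v$ lies in $\mathbb C(\xi,z)$. Ax's theorem therefore gives

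$$\operatorname{tr.deg}_{\mathbb C}\mathbb C(\xi,z)\ge m+n .$$

Since $R^\perp$ is a rational subspace, $T=z(\xi)\cdot\exp(R^\perp\otimes\mathbb C)$ is a translate of an algebraic torus of dimension $m$. It does not depend on $\xi$, because differences of values of $v$ lie in $R^\perp$. The graph of $z$ thus lies in the irreducible variety $\mathbb C^n\times T$, of dimension $n+m$.

The Zariski closure of the graph has dimension equal to the transcendence degree above, so it is all of $\mathbb C^n\times T$. Clearing the denominators $1+z_i^e$ in $\Phi$ gives (A.1).

**Step 2: an identity for each $c\in R$.** By (2), $\sum_e(c^e)'(B^e\xi+u^e(p^e))$ is constant on $O$. Applying (A.1) and varying $x$ gives $\sum_e(c^e)'B^e=0$. This holds for every $c\in R$, so $(B^et)_e\in R^\perp$ for every $t\in\mathbb R^n$.

Choose $\xi_0\in O$ outside the zero sets of those functions $v_j^f-\mu v_j^e$, with $\mu\in\mathbb Q$, that are not identically zero. This excludes only a null set. Put $\sigma^e(t)=\Lambda(v^e(\xi_0)+B^et)$. A second application of (A.1) shows that, for each $c\in R$,

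$$\sum_e(c^e)'u^e(\sigma^e(t))\ \text{ is constant in }t. \tag{A.2}$$

By analytic continuation, (A.2) holds as an identity of meromorphic functions on $\mathbb C^n$.

**Step 3: poles.** The function $\sigma_j^e$ has simple poles on the hyperplanes

$$\mathcal H^e_{j,k}=\{t\in\mathbb C^n:\ v_j^e(\xi_0)+(b_j^e)'t=(2k+1)\pi\mathrm i\},\qquad k\in\mathbb Z.$$

Let $Q$ be a polynomial that is affine in each coordinate. The polar hyperplanes of $Q(\sigma^e)$ are exactly the $\mathcal H^e_{j,k}$ for which $Q$ depends on $p_j$. To see this, write $Q=Q_0+p_jQ_1$, with $Q_1\neq0$ and $Q_0,Q_1$ free of $p_j$. Because $B^e$ is invertible, the other $n-1$ arguments of $\Lambda$ vary freely on $\mathcal H^e_{j,k}$. Hence $Q_1(\sigma^e)$ does not vanish identically there.

Suppose $\mathcal H^e_{j,k}=\mathcal H^f_{l,k'}$. Then $b_l^f=\mu b_j^e$ for a real $\mu\ne0$. By Assumption 2, the entry of a row that is largest in absolute value is its diagonal entry, which is positive. So $l=j$ and $\mu>0$. Comparing the imaginary and real parts of the constant terms, and using the choice of $\xi_0$, gives

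$$\mu=\frac{2k'+1}{2k+1},\qquad v_j^f\equiv\mu v_j^e. \tag{A.3}$$

**Step 4: a branch $e\in E$ shares no hyperplane with another branch.** Suppose it shares one with $f\ne e$. Then (A.3) holds for some $j$ and provides an element of $R$. By (A.2),

$$\mu u_j^e(\sigma^e)-u_j^f(\sigma^f)$$

is constant, so its two terms have the same polar hyperplanes.

Let $u_j^e$ depend on $p_l$. Then $\mathcal H^e_{l,0}$ equals some $\mathcal H^f_{l,k'}$, and $u_j^f$ also depends on $p_l$. In turn, $\mathcal H^f_{l,0}$ equals some $\mathcal H^e_{l,k}$. The positive ratio between $b_l^f$ and $b_l^e$ is therefore both an odd integer and the reciprocal of an odd integer, so it equals 1. Thus $b_l^f=b_l^e$ and $v_l^f\equiv v_l^e$.

The argument can now be repeated with $l$ in place of $j$. Since $\omega^e$ is connected, it reaches every player, including $j$. Hence $B^f=B^e$ and $v^f\equiv v^e$. By (2), $u^f$ and $u^e$ then agree on $p^e(O)$, which is open because $v^e$ has Jacobian rank $n$. So the two branches are identical, contrary to $e\in E$.

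**Step 5: conclusion.** Let $c\in R$ and $e\in E$. If $(c^e)'u^e$ were not constant, the term $e$ in (A.2) would have a pole. By Step 4, no other term could cancel it. Therefore $c^e\perp L(u^e)$. Every vector $w$ in the statement of the proposition thus lies in $R^\perp$, and (A.1) gives the result. In the special case, $\Phi$ vanishes on the open set $O\times(0,1)^{nK}$ and so is zero. ∎

**Lemma 2.** *In the setting of Proposition 1, let $f_1,\dots,f_J$ be vectors of polynomials in $(p^1,\dots,p^K)$. Assume $f_2,\dots,f_J$ do not involve the $p^e$ with $e\in E$. Suppose that, along the branches, $f_1\in\operatorname{span}\{f_2,\dots,f_J\}$ on a set of positive measure. Then for some $\xi\in O$, the values of $f_1$ at $\Lambda(v(\xi)+w)$, for all $w$ allowed in Proposition 1, span a space of dimension at most $J-1$.*

*Proof.* On a subset of positive measure, one fixed subfamily $(f_j)_{j\in I}$ of $f_2,\dots,f_J$ is a basis of the span. All minors of order $|I|+1$ of $(f_1,(f_j)_{j\in I})$ vanish there. Take $\xi$ in this subset. By Proposition 1, the minors still vanish after the move by $w$, which leaves the basis unchanged. ∎

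**Proof of Corollary 1.** Suppose the conclusion fails, and apply Lemma 2 with $E=\{1\}$ and $f_e=P(v^e)$. For some $v$, the vectors $P(v+w)$, $w\in L(u^1)$, then span at most $K-1$ dimensions.

However, $P(v+w)_y$ is proportional to $e^{v'y}e^{w'y}$. The functions $w\mapsto e^{w'y}$ on $L(u^1)$, one for each class of profiles, are distinct exponentials and hence linearly independent. The span therefore has dimension $N(u^1)\ge K$, a contradiction. ∎

## B Proof of Proposition 2

Write $\delta=\delta(G)$, and let $C$ denote constants that depend only on $\Theta$. Decompose $u=\alpha+u^\circ$, where $\alpha=a\mathbf 1+Z\gamma$ and

$$u_i^\circ(p)=\mathbb E[\varphi(\bar y_i)],\qquad\varphi(s)=\beta^h(s-\tfrac12)+\tfrac12\Delta\beta s^2 .$$

On $[0,1]$, the function $\varphi$ is bounded by $C$ and is $C$-Lipschitz. Since $\operatorname{Var}(\bar y_i)\le1/(4d_i)$,

$$|\partial u_i^\circ/\partial p_j|\le Cg_{ij},\qquad\|u^\circ(p)-\varphi(Gp)\|\le C\sqrt{n\delta}. \tag{B.1}$$

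Substitute $v=\alpha+Bt$. Equilibria at $\xi$ are then the solutions of

$$\xi=\Psi(t):=t-B^{-1}u^\circ(\Lambda(\alpha+Bt)).$$

With $D=\operatorname{diag}(p_i(1-p_i))$, the Jacobian determinant of $\Psi$ is $\det(I-\nabla u^\circ D)$. By (B.1) and Hadamard's inequality, its absolute value is at most $\prod_i(1+C/d_i)^{1/2}\le e^{Cn\delta}$. Let $\mathcal C$ be the cube and $\mathcal U=B^{-1}u^\circ([0,1]^n)$. The area formula gives

$$\int_{\mathcal C}\#\Psi^{-1}(\xi)\,d\xi\le e^{Cn\delta}\operatorname{vol}(\mathcal C+\mathcal U). \tag{B.2}$$

I now cover $\mathcal U$. An element $h=B^{-1}u^\circ(p)$ satisfies $\|h\|_\infty\le C$ and $h=(u^\circ(p)-\lambda_2Gh)/\lambda_1$. By (B.1), $h$ is within $C\sqrt{n\delta}$ of a $C$-Lipschitz function of $(Gp,Gh)$.

Set $\tau=\delta^{1/4}$. Since $\|G\|_F^2=n\delta$, at most $n\tau^2$ singular values of $G$ exceed $\tau$. If $\|x\|_\infty\le C$, then $Gx$ is within $C\tau\sqrt n$ of its projection on the corresponding left singular space. That projection has norm at most $C\sqrt n$.

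A ball in dimension $k$ is covered by $(3/\tau)^k$ balls whose radius is $\tau$ times its own. Applying this to both $Gp$ and $Gh$ shows that $\mathcal U$ is covered by at most $(3/\tau)^{2n\tau^2}$ balls of radius $r\sqrt n$, with $r=C\tau$.

For each such ball $\mathcal B$,

$$\operatorname{vol}(\mathcal C+\mathcal B)\le e^{rn}\int e^{-\operatorname{dist}(t,\mathcal C)^2/r}\,dt=e^{rn}(\ell+\sqrt{\pi r})^n .$$

By (B.2), the average number of equilibria is at most

$$\exp\Big(n\big[C\delta+2\tau^2\log(3/\tau)+r+\log(1+\sqrt{\pi r}/\ell)\big]\Big).$$

The bracket tends to zero with $\delta$. ∎

## C Proof of Proposition 3 and Corollary 2

Up to a null set, countably many open boxes cover the shifter space such that, on each box, the equilibria of all games in $S$ and $S'$ form finitely many branches. It suffices to work on one box. List its distinct branches as $e=1,\dots,K$, and let $\Delta_e(\xi)$ be the difference between the probabilities of branch $e$ under $S$ and $S'$. Almost everywhere on the part of $\Xi$ in the box,

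$$\sum_e\Delta_e(\xi)P(v^e(\xi))=0. \tag{C.1}$$

**Part (i).** Discard the exceptional null sets of Corollary 1 for each of the finitely many sublists of branches and each choice of first element. At a remaining $\xi$, at most $K_S(\xi)+K_{S'}(\xi)$ terms in (C.1) are nonzero. Suppose $\Delta_e(\xi)\ne0$ for a connected game satisfying the bound. Then $P(v^e)$ lies in the span of at most $N(u^e)-1$ other terms, which Corollary 1 rules out.

**Part (ii).** The boxes can be chosen inside $\Xi$ and such that no $\Delta_e$ depends on $\xi_1$. Suppose $\omega^1$ is connected and $\Delta_1\neq0$ on a subset of positive measure of a ball $O$ whose closure is inside the box.

Let $\iota$ be the first unit vector, and take small numbers $s_1,\dots,s_K$. The function

$$v^{e,l}(\xi)=v^e(\xi+s_l\iota)$$

is a branch on $O$ of the game $(B^e,u^e+s_lB^e\iota)$. For each $e$, the games indexed by $(1,l)$ and $(e,l')$ coincide for at most one value of $s_l-s_{l'}$. Choose the $s_l$ so that their pairwise differences avoid these values. Each branch $(1,l)$ then differs from all the others, so Proposition 1 applies with $E=\{(1,l):l\le K\}$.

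Stack $P(v^{e,1}),\dots,P(v^{e,K})$ into a vector $f_e$. The coefficients in (C.1) do not change with the shifts, so $\sum_e\Delta_ef_e=0$ almost everywhere on $O$. By Lemma 2, the values of $f_1$ span at most $K-1$ dimensions when its $K$ blocks are moved independently along $L(u^1)$. But $L(u^1)\neq\{0\}$, so moving one block at a time produces $K$ linearly independent differences. This is a contradiction. ∎

**Proof of Corollary 2.** Consider two observationally equivalent specifications, and condition on $X$. By Lemma 1, the true games are connected and have $N(u)\ge N(G)$. In models (i) and (ii), Proposition 3 applies directly.

In model (iii), apply Proposition 2 with $e^\varepsilon=2^{1/4}$. Take $\delta_0\le1/5$, which forces $n\ge6$. The total number of latent states of the two specifications then averages at most $2\cdot2^{3n/4}\le2^n$ over the cube. Hence Proposition 3(i) applies on a set of positive measure.

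In each case, the two specifications share a game for almost every $X$. Equality of $B$ identifies $(\lambda_1,\lambda_2)$. For a player with at least two friends, the coefficients in (3) identify $\Delta\beta$ and then $\beta^h$. Equality of the constant terms makes $Z(\gamma-\tilde\gamma)$ proportional to $\mathbf 1$, which identifies $\gamma$ under the stated condition. Games then correspond one-to-one to values of $a$, so in model (i) Proposition 3 identifies the distribution of $(a,v)$.

For the converse, hold $X$ fixed and let $\tilde u$ multiply $(\beta^h,\beta^l)$ by a factor close to one. Then $\tilde u-u$ takes values in $L(u)$, because this space contains $\mathbf 1$ and every $u(p)-u(0)$. By Lemma 1, $N(u)=N(G)$ if $\Delta\beta=0$ or if $G$ is nonsingular. Proposition 4 gives the counterexample. ∎

The remark after Assumption 4 follows from the same count. For each $X$, the sum $k(\theta,\chi)+k(\theta_0,\chi)$ is at most $2\cdot2^{n/4}\le2^{n-3}$ on a set of $\xi$ with positive measure. If $\bar Zh$ vanishes on that set, it vanishes for every $\xi$, because it is affine in $\xi$.

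## D Proof of Proposition 4

Start from a regular value in the given open set. The implicit function theorem gives a regular equilibrium $v(\xi,a)$ of $(B,u+a\mathbf 1)$, analytic for $\xi$ in a ball and $a$ in an interval around zero.

Every equilibrium $v$ of $(B,u+a\mathbf 1)$ or $(B,\tilde u+a\mathbf 1)$ satisfies

$$w:=v-B\xi-u(0)\in L(u).$$

Let $F(\xi,v)\in\mathbb R^N$ have coordinates $e^{w'y}$, one for each class of profiles. Up to a positive factor, $P(v)$ is the image of $F(\xi,v)$ under an injective linear map that depends only on $\xi$. At a given $\xi$, linear dependences among the vectors $P$ therefore correspond to linear dependences among the vectors $F$, with the same signs.

Apply Corollary 1 to $N$ distinct values of $a$. It gives a point $\xi_0$ at which the coordinates of $a\mapsto F(\xi_0,v(\xi_0,a))$ are linearly independent analytic functions. Their Wronskian is then nonzero at some point.

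On a short interval around that point, the determinant of the curve's values at any $N$ increasing arguments is nonzero and has a constant sign. Indeed, its ratio to the Vandermonde determinant tends to a positive multiple of the Wronskian as the interval shrinks. This is the classical construction of a Chebyshev system (Karlin and Studden, 1966).

Choose $a_0<\dots<a_N$ in this interval. By Cramer's rule, the $N+1$ corresponding vectors $F$ satisfy a linear dependence with strictly alternating signs.

Now let $\xi$ vary in a small ball $O$ around $\xi_0$, and replace $u$ by $\tilde u$ for odd $k$. The equilibria move continuously, so the $N+1$ determinants keep their signs. Writing $P_k(\xi)$ for the resulting outcome distributions,

$$\sum_{k\text{ even}}c_k(\xi)P_k(\xi)=\sum_{k\text{ odd}}c_k(\xi)P_k(\xi)$$

with continuous $c_k>0$. Each $P_k$ sums to one, so the two sets of coefficients have the same total. Dividing by that total gives the two structures. ∎

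## E Proof of Proposition 5

**Step 1: $W$ is bounded and Lipschitz in $\theta$, uniformly in $\chi$.** The function $\rho$ is a minimum of uniformly Lipschitz functions, so it is Lipschitz.

Where $\rho>0$, the number of equilibria is locally constant. Each equilibrium satisfies $|\det(I-\nabla\Gamma)|\ge\sqrt\rho$, so its derivative in $\theta$ is bounded by $C/\sqrt\rho$. There, $W$ is either locally zero or equal to $\rho$ times a polynomial in at most $2^{n-1}$ equilibria. It is thus locally Lipschitz with a uniform constant.

Moreover, $\|W\|\le C\rho$, so $W$ is continuous where $\rho=0$. The claim follows because $\Theta$ is convex.

**Step 2: first-order independence.** Fix $X$ and a direction $h$ in the parameter space. The index $B\xi+u(p)$ is linear in $\theta$. Let $Q(\xi,p)$ be its derivative in direction $h$, and suppose $Q$ is not the zero polynomial.

Take $k\le2^{n-3}$ distinct branches at $\theta_0$. Let $P^e$ be their outcome distributions and $\dot P^e$ the derivatives in direction $h$. I claim that these $2k$ vectors are linearly independent for almost every $\xi$.

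With $D=\operatorname{diag}(p_i(1-p_i))$ and $J=\nabla u$,

$$\dot p=(I-DJ)^{-1}DQ .$$

Hence $\det(I-DJ)\dot P$ is a polynomial in $(\xi,p)$. Since $G$ is nonsingular, $(\xi,p^1,\dots,p^k)$ is algebraically independent by Lemma 1 and Proposition 1. It therefore suffices to find one point $(\xi,p^1,\dots,p^k)$, not necessarily consisting of equilibria, at which the $2k$ polynomial vectors are independent.

Choose $\xi$ and $j$ such that $Q_j(\xi,\cdot)\neq0$. This polynomial in $p_{-j}$ has degree at most two and is affine in each coordinate. It is nonzero on at least $2^{n-3}$ vertices of $\{0,1\}^{n-1}$, because it remains nonzero whenever the variables outside a monomial of top degree are fixed.

Place the $p^e_{-j}$ at $k$ different such vertices, and set $p_j^e=\frac12$. At these points, $D$ has a single nonzero entry and $J_{jj}=0$. So $\det(I-DJ)=1$, and only $\dot p_j=Q_j/4$ is nonzero. The vectors $P^e$ and $\dot P^e$ are then nonzero multiples of the sum and the difference of the indicators of two adjacent profiles. These pairs of profiles are disjoint across $e$, which proves the claim.

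**Step 3: the population moment.** Let $\kappa$ map into a Hilbert space with $\langle\kappa(\chi),\kappa(\chi')\rangle=e^{-\|\chi-\chi'\|^2}$. For bounded $f$, $\mathbb E[f(\chi)\otimes\kappa(\chi)]=0$ only if $f=0$ almost surely, because the Gaussian has a positive Fourier transform. Define

$$\psi(\theta)=W(\theta,\chi)e_y\otimes\kappa(\chi),\qquad\mu(\theta)=\mathbb E\psi(\theta).$$

The estimator minimizes $\|\bar\psi(\theta)\|^2$, where $\bar\psi$ is the sample mean. Let $P_0(\chi)=\sum_e\pi_e(\chi)P^e$ be the true conditional distribution. Then $\mu(\theta_0)=0$.

Let $\theta\ne\theta_0$. By Assumption 4(iii), with positive probability the two games differ and each has at most $2^{n-1}$ equilibria. Almost surely on this event, $\rho(\theta,\chi)>0$, and Corollary 1 makes the outcome distributions of all these equilibria linearly independent. Hence $W(\theta,\chi)P_0(\chi)\neq0$ on the event, and $\mu(\theta)\ne0$.

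Almost surely, $\rho(\theta_0,\chi)>0$. Near $\theta_0$, $W$ is then the continuous function $\rho$ times a smooth matrix that annihilates every $P^e(\theta)$. So $\theta\mapsto W(\theta,\chi)P_0(\chi)$ is differentiable at $\theta_0$, with derivative

$$-W(\theta_0,\chi)\sum_e\pi_e\dot P^e$$

in direction $h$. By Step 1 and dominated convergence, $\mu$ has a derivative $\dot\mu$ at $\theta_0$.

For $h\ne0$, Assumption 4(iv) gives an event of positive probability on which $Q\neq0$ and $k(\theta_0,\chi)\le2^{n-3}$. By Step 2, the displayed vector is almost surely nonzero on that event. Thus $\dot\mu$ is injective.

**Step 4: limit distribution.** The remaining argument follows Pakes and Pollard (1989). Let $\nu_M=\sqrt M(\bar\psi-\mu)$. By Step 1 and the Marcinkiewicz–Zygmund inequality in Hilbert space,

$$\mathbb E\|\nu_M(\theta)-\nu_M(\theta')\|^q\le C_q\|\theta-\theta'\|^q\quad\text{for every }q\ge2 .$$

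Kolmogorov's criterion, with $q>\dim\Theta$, shows that $\nu_M$ is stochastically equicontinuous and that $\sup_\Theta\|\nu_M\|=O_p(1)$. Since $\|\bar\psi(\hat\theta)\|\le\|\bar\psi(\theta_0)\|$, it follows that $\|\mu(\hat\theta)\|=O_p(M^{-1/2})$.

The function $\mu$ is continuous and has a unique zero on the compact set $\Theta$, so $\hat\theta$ is consistent. Under Assumption 4(iv), injectivity of $\dot\mu$ gives $\hat\theta-\theta_0=O_p(M^{-1/2})$.

Uniformly over bounded $h$,

$$\sqrt M\,\bar\psi(\theta_0+h/\sqrt M)=\nu_M(\theta_0)+\dot\mu h+o_p(1).$$

The squared norm of the leading terms is a strictly convex quadratic in $h$. Therefore

$$\sqrt M(\hat\theta-\theta_0)=-(\dot\mu^*\dot\mu)^{-1}\dot\mu^*\nu_M(\theta_0)+o_p(1),$$

where $\dot\mu^*$ is the adjoint. By the central limit theorem, the limit is centered normal with variance

$$(\dot\mu^*\dot\mu)^{-1}\operatorname{Var}\big(\dot\mu^*\psi(\theta_0)\big)(\dot\mu^*\dot\mu)^{-1}.\qquad ∎$$
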